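# Lifetimes of Stable Particles in a Fluctuating Space-Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** If quantum gravity makes dispersion relations fluctuate, particles known to be stable may decay. Threshold arguments suggested that this rules out fluctuations of Planckian size, but they give no lifetime, and a later estimate of the rate found no useful constraint. We compute the rates at lowest order in the electromagnetic coupling and to all orders in Gaussian fluctuations, for any spectrum and any correlation among the particles. The power in one frequency band bounds the rate from below whatever the rest of the spectrum, so there is no quantum Zeno suppression. Correlations among the particles reduce the rate only by a bounded factor. For the model and the astrophysical input of the earlier estimate, the limit on the amplitude improves by fourteen orders of magnitude. Cubic fluctuations of Planckian size are excluded even if they are renewed every Planck time along the trajectory, or have holographic anticorrelations. The PeV photons from Cygnus X-3 give an independent limit over eleven decades of frequency. We also identify the models that escape these conclusions.

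## 1. Introduction

Cosmic rays and gamma rays test Lorentz invariance (LI) with great accuracy, because a minute change in a dispersion relation can open a forbidden reaction [1,2]. For a fixed violation of LI the reaction is fast above threshold, and the arrival of an energetic particle is enough to set a limit. The latest example comes from the photons of Cygnus X-3 [3].

Quantum gravity (QG) might instead produce violations that vanish on average [4]. Aloisio, Blasi, Galante and Grillo [5] considered a random term of order $p^3/M_P$ in the dispersion relation (see also [6]). They found that $\gamma\to e^+e^-$, $p\to p\gamma$ and $p\to p\pi^0$ become kinematically allowed, and argued that this rules out the model. They did not compute lifetimes, and they listed ways in which the conclusion could fail. Very fast fluctuations might freeze the decay, as in the quantum Zeno effect. The fluctuations of the initial and final particles might cancel. Correlations in time might also make them average out faster than a random walk.

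Basu and Mattingly [7] then pointed out that thresholds lose their meaning when many fluctuations occur during one reaction. They estimated the radiation from a proton whose velocity fluctuates by $\pm v_f$ every $t_f$, and obtained $v_f\sqrt{t_f}<10^{-15.9}\ {\rm eV}^{-1/2}$. Even for $t_f=1/E$ this allows coefficients of order $10^2$ for a cubic term and $10^{11}$ for a quartic one. They concluded that there is no stability problem, and that particle creation makes even this limit unreliable. We know of no later calculation of the rates.

More recent tests use arrival times [8], images [9] and spectra [10]. Arrival times reach Planckian sensitivity only for a fluctuation that is frozen over the whole path. The limits from images and spectra concern achromatic fluctuations of the path length, which are a different model.

Here we compute the rates and show that none of the three mechanisms listed above prevents the decays. The instability proposed in [5] is real, although it is governed by a power spectrum rather than by a threshold. We also explain why it was missed in [7].

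Several tools are borrowed. The expression of a decay rate as an overlap with a line shape, and the observation that modulation often accelerates decay, are due to Kofman and Kurizki [11]. The line shape for Gaussian noise goes back to Anderson and Kubo [12], and its Poisson representation is familiar from tunnelling theory [13]. Radiation in random media is a classical subject [14], and radiation from slow charges was used against a model of hazy space-time in [15]. What is new is the application to the reactions above, the lower bounds (10), (14) and (16), and the resulting limits.

The paper is organized as follows. In §2 we derive the rate and bound it from below. In §3 we apply the result to three reactions, and in §4 we compare it with observations. In §5 we discuss spatial structure, particle creation and the surviving models.

## 2. The effect of correlated fluctuations on reaction rates

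We set $\hbar=c=1$, with $M_P=1/t_P=1.22\times10^{19}$ GeV, and make three assumptions.

- In a preferred frame, particle $i$ obeys
$$E^2=p^2+m_i^2+\xi_i(t)\,\frac{p^n}{M_P^{\,n-2}},\tag{1}$$
where $\xi_i(t)$ is the fluctuation met along the line of flight. It is uniform across the reaction region, a condition examined in §5. The model of [5] has $n=3$.

- The $\xi_i$ are jointly Gaussian and stationary, with zero mean, finite variance and
$$\langle\xi_i(t)\xi_j(0)\rangle=\int\frac{d\nu}{2\pi}\,S_{ij}(\nu)\,e^{-i\nu t}.\tag{2}$$
The non-negative matrix $S_{ij}$ is arbitrary. We require only that correlations die out well within the travel time, so that path averages equal ensemble averages. A variance $\sigma^2$ renewed every $\tau$ corresponds to $S=\sigma^2\tau$ for $\nu\ll1/\tau$.

- The vertices are the standard ones, as in [5]. We work at lowest order in the fine structure constant $\alpha$, and at leading order in the ratios of masses, transverse momenta, frequencies and energy shifts to the particle energies.

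The extra vertices that gauge invariance associates with (1) lack the small energy denominator $\nu$ found below, and are subleading in the same ratios. Frequencies comparable with the particle energies are discussed in §5.

Consider a decay $1\to2+3$ of a particle with energy $E$. Let particle 3 carry a momentum fraction $x$ and a transverse momentum $l$. Without fluctuations, the final energy exceeds the initial one by

$$\nu=\nu_x+\frac{l^2}{2Ex(1-x)},\qquad \nu_x=\frac1{2E}\left[\frac{m_2^2}{1-x}+\frac{m_3^2}{x}-m_1^2\right].\tag{3}$$

For a stable particle $\nu_x>0$. The fluctuations reduce this mismatch by

$$\delta_x(t)=\epsilon\left[\xi_1-(1-x)^{n-1}\xi_2-x^{n-1}\xi_3\right],\qquad \epsilon=\frac{E^{n-1}}{2M_P^{\,n-2}}.\tag{4}$$

We denote the spectrum of $\delta_x$ by $S_x(\nu)$. It is even and non-negative.

Each particle accumulates the phase $\int E\,dt$. The transition amplitude after a time $T$ is therefore the usual matrix element $\mathcal M$ multiplied by $\int_0^Tdt\,e^{i\nu t-i\phi_x(t)}$, where $\phi_x(t)=\int_0^t\delta_x\,dt'$. By stationarity, the mean square of this integral divided by $T$ tends to $2\pi P_x(\nu)$, with

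$$P_x(\nu)=\int\frac{dt}{2\pi}\,e^{i\nu t}\,\langle e^{-i\phi_x(t)}\rangle .\tag{5}$$

This is the power spectrum of a signal of unit modulus, so it is a probability distribution. It replaces the delta function of energy conservation.

The phase space factor is $d^3p_3/[(2\pi)^3\,8E^3x(1-x)]$, and Eq. (3) gives $d^3p_3=2\pi E^2x(1-x)\,dx\,d\nu$. Hence

$$\frac{d\Gamma}{dx}=\int_{\nu_x}^\infty d\nu\,g(x,\nu)\,P_x(\nu),\qquad g=\frac{\overline{|\mathcal M|^2}}{16\pi E}.\tag{6}$$

For Gaussian fluctuations $\langle e^{-i\phi}\rangle=e^{-\langle\phi^2\rangle/2}$, that is,

$$\langle e^{-i\phi_x(t)}\rangle=\exp\int d\nu\,\Pi_x(\nu)\,(\cos\nu t-1),\qquad \Pi_x(\nu)=\frac{S_x(\nu)}{2\pi\nu^2}.\tag{7}$$

Equations (5)–(7) give the rate to all orders in the fluctuations. For slow fluctuations $P_x$ is the distribution of $\delta_x$ itself, and the threshold picture of [5] is recovered. For weak fluctuations $P_x=\Pi_x$ away from $\nu=0$, and the decay is driven by the Fourier component that supplies the missing energy.

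We now ask whether some other part of the spectrum can switch the decay off. Choose a band $B=[\nu_-,\nu_+]$ with $\nu_->0$, and put $\lambda_x=2\int_B\Pi_x\,d\nu$. The part of (7) with $|\nu|\in B$ equals

$$e^{-\lambda_x}\sum_{N\ge0}\frac1{N!}\left[\int_{|\nu|\in B}d\nu\,\Pi_x(\nu)\,e^{-i\nu t}\right]^N .$$

The remaining factor has the form (7) again, so it is the characteristic function of a symmetric variable $Y$ of finite variance. Thus $P_x$ is the distribution of a sum of independent variables,

$$\nu=J_1+\dots+J_N+Y .$$

Here $N$ is Poisson distributed with mean $\lambda_x$, and each $J_k$ has the symmetric density $\Pi_x/\lambda_x$ on $|\nu|\in B$.

The function $(\nu-\nu_x)_+=\max(\nu-\nu_x,0)$ is non-negative and convex. Discard the term $N=0$, and fix $N\ge1$ and $J_1$. The other summands have zero mean, so by Jensen's inequality the conditional average of $(\nu-\nu_x)_+$ is at least $(J_1-\nu_x)_+$. The probability that $N\ge1$ is $1-e^{-\lambda_x}\ge\lambda_x/(1+\lambda_x)$. Therefore

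$$\int d\nu\,(\nu-\nu_x)_+P_x\ \ge\ \frac1{1+\lambda_x}\int_Bd\nu\,(\nu-\nu_x)_+\Pi_x .\tag{8}$$

In the applications below, the rate of interest satisfies

$$\Gamma\ge\alpha\int_Xdx\,w(x)\int d\nu\,(\nu-\nu_x)_+P_x ,$$

where $X$ is an interval on which $w\ge w_0>0$ and $\nu_x\le\nu_-/2$. Define the second order contribution of the band,

$$\Gamma_B=\frac{\alpha}{2\pi}\int_Xdx\,w(x)\int_B\frac{d\nu}{\nu}\left(1-\frac{\nu_x}{\nu}\right)S_x(\nu).\tag{9}$$

Equation (8) gives $\Gamma\ge\Gamma_B/(1+\lambda)$, with $\lambda=\max_X\lambda_x$.

It remains to bound $\lambda$. Since $\nu-\nu_x\ge\nu_-/2$ on the band, we have $\Gamma_B\ge\frac14\alpha w_0\nu_-\int_X\lambda_x\,dx$. By (4), $\lambda_x$ is a sum of squares of polynomials of degree at most $n-1$. The maximum of such a square on $X$ is at most $n^2$ times its mean. To see this, expand the polynomial in Legendre polynomials, which are bounded by one, and apply the Cauchy–Schwarz inequality with $\sum_{k<n}(2k+1)=n^2$. It follows that $\lambda\le t_0\Gamma_B$, and hence

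$$\boxed{\ \frac1\Gamma\le\frac1{\Gamma_B}+t_0,\qquad t_0=\frac{4n^2}{\alpha\,w_0\,|X|\,\nu_-}\ }\tag{10}$$

This is our central result. **The lifetime exceeds the second order value computed from a single band by at most $t_0$, whatever the strength of the fluctuations and whatever the rest of their spectrum.** Below, $t_0$ corresponds to a path of less than 100 m. An astrophysical limit on $\Gamma$ is therefore also a limit on $\Gamma_B$.

The absence of a Zeno effect has a simple reason. That effect requires a line so broad that it reaches the region where $g$ decreases [11]. By (7), the variance of $P_x$ is $\langle\delta_x^2\rangle\ll E^2$ however short the correlation time, and in this range $g$ grows linearly with $\nu$.

## 3. Decay of photons and protons

We take $n=3$ unless otherwise stated, and consider three reactions. For each we find a constant $\kappa$ such that

$$\Gamma_B\ge\kappa\,\frac{\alpha\epsilon^2}{2\pi}\,I_i,\qquad I_i=\int_B\frac{d\nu}{\nu}\,S_{ii}(\nu).\tag{11}$$

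The real part of $S_{ij}$ is a sum of matrices $c_ic_j$ with real $c_i$. To cover all correlations among the particles, it is thus enough to prove a quadratic inequality with numbers $c_i$ in place of the $\xi_i$.

The first reaction is

$$\gamma\to e^+e^- .$$

Here $\nu_x=m_e^2/[2Ex(1-x)]$, and the pair has squared mass $s=2E\nu$. The Dirac trace, averaged over the two transverse polarizations, is $\overline{|\mathcal M|^2}=8\pi\alpha(s-2l^2)$, with $l^2=x(1-x)s-m_e^2$. Hence

$$g=\alpha\left[w\,\nu+m_e^2/E\right],\qquad w=x^2+(1-x)^2\ge\tfrac12 ,$$

and Eq. (10) applies. If only the photon fluctuates, integration over $x$ gives the second order rate

$$\Gamma=\frac{\alpha\epsilon^2}{3\pi}\int_{2m_e^2/E}^\infty\frac{d\nu}{\nu}\,R\,S_{11}(\nu),\qquad R=\frac{\beta(3-\beta^2)}2,\quad\beta^2=1-\frac{4m_e^2}{s}.\tag{12}$$

In the general case put $c_\pm=(c_2\pm c_3)/2$. The bracket in (4) becomes $f=c_1-c_+w-c_-(1-2x)$, and

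$$\int_0^1wf^2dx=\frac23c_1^2-\frac{14}{15}c_1c_++\frac{12}{35}c_+^2+\frac4{15}c_-^2 .\tag{13}$$

Minimizing over $c_\pm$ gives $\frac{17}{540}c_1^2$. Minimizing over $c_1$ instead gives $\frac{17}{1050}c_+^2+\frac4{15}c_-^2$. By the Cauchy–Schwarz inequality, this is at least $(c_+\pm c_-)^2/(\frac{1050}{17}+\frac{15}4)$. For each of the three particles, therefore,

$$\int_0^1wf^2dx\ge\frac{c_i^2}{66}.\tag{14}$$

Correlations can cancel the fluctuations at particular values of $x$, but not over the whole phase space.

To keep both leptons energetic we take $X=[10^{-3},1-10^{-3}]$. Since $\max f^2\le9\int f^2\le18\int wf^2$, this removes less than 4% of (13). We also choose $\nu_-\ge20\max_X\nu_x$, so that $1-\nu_x/\nu\ge0.95$. Then (11) holds with $\kappa=1/75$ for each particle and any correlations. If the photon fluctuates independently of the leptons, the first term of (13) gives $\kappa=0.6$ for the photon.

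The second reaction is

$$p\to p\,\gamma .$$

As in [5,7] we treat the proton as a point particle, and as in [7] we keep only $x\le x_1=0.01$. The convection current gives $\overline{|\mathcal M|^2}=16\pi\alpha\,l^2/x^2$. After the spin sum the magnetic moment adds a positive term, which we drop. Thus

$$g\ge\frac{2\alpha(1-x)}{x}\,(\nu-\nu_x),\qquad\nu_x=\frac{x\,m_p^2}{2E(1-x)}.\tag{15}$$

For protons we let $\Gamma=-\dot E/E$ denote the rate of fractional energy loss. This inserts a factor $x$ in (6), so Eq. (10) applies with $w=2(1-x)$ and $X=[0,x_1]$.

We choose $\nu_-=2\nu_{x_1}$ and $\nu_+=5\nu_-$. In the proton rest frame these frequencies lie below 50 MeV, so the point description is accurate for $\Gamma_B$. It is a real assumption only for fluctuations strong enough to broaden the whole line beyond the hadronic scale.

The bracket in (4) is now $f=(c_1-c_2)+2c_2x-(c_2+c_3)x^2$. The minimum of $\int_0^1(b_0+u+b_2u^2)^2du$ over $b_0$ and $b_2$ is $1/192$, reached at $b_0=-3/16$ and $b_2=-15/16$. Rescaling to $[0,x_1]$ gives

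$$\int_0^{x_1}f^2dx\ge\frac{x_1^3}{48}\,c_2^2 .\tag{16}$$

Since $w(1-\nu_x/\nu)\ge0.99$, Eq. (11) holds for the proton with $\kappa=2\times10^{-8}$ for any correlations. If the three particles fluctuate independently, as assumed in [5], then $S_x\ge\epsilon^2S_{11}$ and $\kappa=0.99\,x_1$.

The model of [7] provides a check. It has $\xi_1=\xi_2$ and $\xi_3=0$, so that $\delta_x=xE\,\delta v$ at small $x$ for any $n$. Here $\delta v$ is the fluctuation of the velocity, and we call its spectrum $S_v$. For weak noise of low frequency, Eqs. (6) and (15) give

$$-\dot E=\frac{\alpha E^3}{\pi}\int_0^\infty\frac{d\nu}{\nu^2}\,S_v\int_0^\infty dx\,x^2\left(\nu-\frac{xm_p^2}{2E}\right)_+=\frac{2\alpha}{3}\left(\frac{E}{m_p}\right)^6\langle\dot v^2\rangle ,\tag{17}$$

where $\langle\dot v^2\rangle=\pi^{-1}\int_0^\infty\nu^2S_v\,d\nu$. This is Liénard's formula for longitudinal acceleration, with the correct coefficient.

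Equation (17) also explains our disagreement with [7]. There the random trajectories were replaced by the smooth curve $z=v_0t\pm v_f\sqrt{2t_ft/\pi}$ that describes their spread. The acceleration along that curve falls as $t^{-3/2}$, whereas the actual trajectories have a constant $\langle\dot v^2\rangle$. The radiation from the curve is therefore not the mean radiation of the particles.

The third reaction is

$$p\to p\,e^+e^- ,$$

in which the fluctuations convert a photon of the proton's electromagnetic field. It probes photons of much higher energy than any observed directly. A similar use of the proton's constituents was made for fixed violations in [16]. We treat this reaction only at second order in the fluctuations, and in the equivalent photon approximation.

The number of photons with momentum fraction $z$ and virtuality $Q^2$ is [17]

$$dN=\frac\alpha\pi\frac{dz}{z}\frac{dQ^2}{Q^2}\left[(1-z)\left(1-\frac{Q_0^2}{Q^2}\right)F_E+\frac{z^2}2G_M^2\right],$$

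where $Q_0^2=z^2m_p^2/(1-z)$ and $F_E=(4m_p^2G_E^2+Q^2G_M^2)/(4m_p^2+Q^2)$.

We keep $0.05\le z\le0.1$ and $Q^2\le0.1\ {\rm GeV}^2$. In this range the dipole form factors $G_E=G_M/2.79=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$ give $F_E>0.65$, and $Q_0^2<0.01\ {\rm GeV}^2$. Hence

$$z\,\frac{dN}{dz}\ge\frac\alpha\pi\,(0.9)(0.65)(\ln10-0.9)>0.8\,\frac\alpha\pi .$$

For $E=10^{19}$ eV and $\nu\ge10$ keV one has $Q^2/s\le10^{-5}$, so the photons are effectively real. The amplitude in which the fluctuation acts at the proton vertex is suppressed by the same ratio of energy denominators, and we neglect it.

The conversion rate of a photon of energy $zE$ scales as $z^4$, and the integral of $z^4$ over our range is $1.94\times10^{-6}$. The energy loss thus obeys (11), with $\epsilon$ evaluated at the proton energy and the values of $\kappa$ for photon decay multiplied by $3.6\times10^{-9}$.

## 4. Astrophysical observations

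We use three observational inputs.

a) LHAASO has detected photons of $3.73\pm0.41$ and $3.08\pm0.34$ PeV from Cygnus X-3, at a distance $L\simeq9$ kpc [18]. A cutoff below 3.05 PeV is excluded at 95% confidence [3]. The luminosity at ultra high energies is about $10^{33}$ erg/s, and the power of the system is about $10^{39}$ erg/s [18]. An optical depth of 20 would require more than $10^{41}$ erg/s in these photons alone. We therefore impose $\Gamma L\le20$ at $E=3$ PeV, where $\epsilon=3.7\times10^{-7}$ GeV. This gives
$$\kappa I\le1.1\,t_P .$$

b) For protons we first adopt the input of [7], namely that the loss length at $10^{19}$ eV exceeds 1 Gpc. Here $\epsilon=4.1$ GeV, and
$$\kappa I\le4.0\times10^{-21}\,t_P .$$

c) The composition at $10^{19}$ eV is now known to be mixed, so we also use a more cautious input. Near $2\times10^{18}$ eV there is a large extragalactic proton component, with an energy density of order $10^{-8}\ {\rm eV/cm^3}$ [19]. The energy it loses feeds an electromagnetic cascade, which cannot exceed about $10^{-6}\ {\rm eV/cm^3}$ [5]. If these protons have filled space for a light travel time of 1 Gpc, their loss length is at least of order 10 Mpc. This weakens the limit in b) by a factor $6\times10^4$.

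The table gives the rounded upper limits on $I/t_P$ from a) and b). In the first and third rows, the last column refers to the photon.

| Reaction | Species | Band $B$ | Any correlations | Independent |
|---|---|---|---|---|
| $\gamma\to e^+e^-$ | $\gamma,\ e^\pm$ | 1 eV – 100 GeV | $85$ | $2$ |
| $p\to p\gamma$ | $p$ | 0.9 – 4.4 meV | $2\times10^{-13}$ | $4\times10^{-19}$ |
| $p\to pe^+e^-$ | $\gamma,\ e^\pm$ | 10 keV – 10 TeV | $9\times10^{-11}$ | $2\times10^{-12}$ |

The first two rows hold to all orders in the fluctuations, with $t_0\simeq2$ mm and 55 m respectively. No row assumes a shape for the spectrum. The variance contained in a band is at most $\nu_+I/\pi$. It is therefore below $3\times10^{-16}$ in the first band and below $3\times10^{-26}$ in the third.

For a direct comparison with [7], insert $S_x=x^2E^2v_f^2t_f$ in (9). The noise of that model is two-valued, but the phase is a sum of very many small steps and is Gaussian. We find $\Gamma_B\ge6\times10^{-10}E^2v_f^2t_f$. The same energy, distance and range of photon energies then give the following upper limits.

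| Quantity | Ref. [7] | This work |
|---|---|---|
| $v_f\sqrt{t_f}$, in ${\rm eV}^{-1/2}$ | $10^{-15.9}$ | $10^{-30.5}$ |
| $v_f$, for $t_f=1/E$ | $10^{-6.5}$ | $10^{-21}$ |
| $\sigma$, for $n=3$ and $t_f=1/E$ | $10^{2}$ | $10^{-12}$ |
| $\sigma$, for $n=4$ and $t_f=1/E$ | $10^{11}$ | $10^{-3}$ |

Next consider fluctuations renewed every Planck time, so that $S=\sigma^2t_P$. This is the case for which a Zeno effect was suspected in [5]. With input b), the proton must have

$$\sigma^2\lesssim10^{-13}\quad\text{(any correlations)},\qquad\sigma^2\lesssim3\times10^{-19}\quad\text{(independent)}.\tag{18}$$

Photons and electrons must have $\sigma^2\lesssim5\times10^{-12}$. With input c), $\sigma\sim1$ is still excluded for all three species, by more than six orders of magnitude in $\sigma^2$. Cygnus X-3 alone gives $\sigma^2<0.08$ for an independently fluctuating photon.

Finally, suppose as in [5] that the average of $\xi$ over $N$ Planck times has root mean square $N^{-a}$, with $1/2<a<1$. The holographic scaling of [20] corresponds to $a=2/3$. The spectrum is then that of fractional Gaussian noise,

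$$S(\nu)=(2-2a)!\,\sin(\pi a)\;t_P\,|\nu t_P|^{2a-1}.\tag{19}$$

In the third band this gives $I/t_P=2.2\times10^{-5}$, $1.6\times10^{-10}$ and $3.3\times10^{-12}$ for $a=2/3$, $0.82$ and $0.87$ respectively. Input b) therefore requires

$$a>0.82\quad\text{(any correlations)},\qquad a>0.87\quad\text{(independent)}.\tag{20}$$

The holographic value remains excluded with input c), for which the limit in this band is $I/t_P\lesssim5\times10^{-6}$.

## 5. Discussion and Outlook

Three questions about these results need an answer.

1. Is it legitimate to describe the fluctuations by a function of time alone?
2. Can particle creation from the vacuum invalidate the limits?
3. Which models survive?

For the first question, we give the photon a fluctuation $\xi(t,\mathbf r)$ with an arbitrary four-dimensional spectrum $W(\omega,\mathbf q)$. We add to QED the gauge invariant term

$$\delta\mathcal L=-\tfrac12\,\xi\,(K\mathbf B)^2,\qquad K=(|\nabla|/M_P)^{1/2},$$

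which reproduces (1) for constant $\xi$.

At first order a photon of momentum $p$ absorbs a momentum $q$ and becomes a state of momentum $P=p+q$. The sum over such states of $\langle0|B_i|P\rangle\langle P|B_j|0\rangle$ is $\int d^4P\,(2\pi)^{-3}\rho(P^2)(\mathbf P^2\delta_{ij}-P_iP_j)$. The pair contribution to the photon spectral density is $\rho(s)=\alpha R/(3\pi s)$. Averaging over polarizations, we obtain without any collinear approximation

$$\Gamma=\frac{E^2}{4M_P^2}\int_{P^0>0}\frac{d^4q}{(2\pi)^3}\,W(q)\,|\mathbf P|^3(1+\cos^2\theta)\,\rho(P^2),\tag{21}$$

where $\theta$ is the angle between $\mathbf p$ and $\mathbf P$.

Let $\nu=\omega-q_z$ be the frequency seen along the line of flight. Then $P^2=\nu(2E+\omega+q_z)-q_\perp^2$. For modes with

$$|\omega|,\,|q_z|\ll E,\qquad q_\perp^2\ll E\nu ,\tag{22}$$

Eq. (21) reduces to Eq. (12), with $S(\nu)=\int d^3q\,(2\pi)^{-3}\,W(\nu+q_z,\mathbf q)$. All other modes add a positive amount.

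This is an independent derivation of (12), and it makes the first assumption of §2 precise. The spectrum bounded in §4 is that of the modes which are uniform over the transverse size $1/l$ of the reaction. Typical modes of an isotropic field with $|\omega|,|\mathbf q|\ll E$ satisfy (22), even if the field is static. Modes of Planckian transverse wavelength do not. The limits of §4 thus do not exclude a foam whose Planck cells are independent in space as well as in time.

The second question was raised in [7], where it was noted that created particles could replace those that decay. They cannot imitate Cygnus X-3, which is a point source whose PeV emission follows its GeV flares [18]. Nor do they affect input c), which counts the energy lost by the protons however they are supplied.

Particle creation, studied for stochastic metrics in [21], is in fact a further constraint, and it covers the foam just mentioned. The same $\delta\mathcal L$ creates photon pairs, whose energy density $u$ grows at the rate

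$$\dot u=\frac12\int\frac{d^3k}{(2\pi)^32k}\,\frac{d^3k'}{(2\pi)^32k'}\,(k+k')\,\frac{k^3k'^3}{M_P^2}\,(1+\cos^2\theta)\,W(k+k',\mathbf k+\mathbf k').$$

Here $\theta$ is the angle between the two photons. Independent Planck cells have $W=\sigma^2/M_P^4$. Keeping only $k,k'<\Lambda$, we find

$$\dot u=\frac{\sigma^2\Lambda^{11}}{360\,\pi^4M_P^6}.\tag{23}$$

For $\Lambda=100$ TeV, the energy created in one Gyr exceeds the critical density unless $\sigma^2\lesssim10^{-23}$.

Pair creation needs modes with $|\omega|>|\mathbf q|$, and for such modes it is the stronger test at high frequency. The decays also act for $|\omega|<|\mathbf q|$, and at frequencies far below the threshold for creating massive particles.

As for the third question, let the energy of particle $i$ be shifted by a general smooth function $F_i(p,t)$. The driving term $\delta_x$ vanishes identically only if $F_1(p+q)=F_2(p)+F_3(q)$. Differentiation gives $F_2'(p)=F_1'(p+q)=F_3'(q)$, so all three functions are linear with the same slope. Apart from terms independent of momentum, the only fluctuation that cancels is a common fluctuation of the limiting speed. This is the case $n=2$ with equal $\xi_i$, which is what a universally coupled metric produces. Our limits do not apply to it.

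Three other possibilities remain open. The fluctuations may have almost no power at accessible frequencies, as for $a$ close to one. They may be quantum fluctuations of a state that cannot supply energy to the particle, such as a Lorentz invariant vacuum, and then they are not described by the classical process (2). The conservation laws may also be deformed together with the dispersion relation, as in doubly special relativity, an escape already suggested in [5]. Outside these cases, and within the assumptions of §2, neither rapid averaging nor correlations among the particles can reconcile a random $p^3/M_P$ term of natural size with the observations.
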